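\documentclass[preprint,aps,amsmath,amssymb,nofootinbib,tightenlines]{revtex4}
\usepackage{slashed}

\newcommand{\nn}{\nonumber}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cI}{{\cal I}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CAF}{C_{AF}}
\newcommand{\lb}{\bar\ell}

\begin{document}

\title{Top quark decay with an identified $B$ hadron at three loops in SCET}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the decay $t\to W^+B(p)X(k)$, differential in the energy of the $B$ hadron and in
$p\cdot k$, in the region where $p\cdot k$ is small. We determine the quark fragmenting jet
function for this distribution to order $\alpha_s^3$, for all fragmenting partons and all energy
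fractions $z$. It is given by an analytic continuation of the known three-loop beam function, a
change of scheme, and a remainder which unitarity fixes in closed form. This yields all singular
terms of the decay rate at order $\alpha_s^3$ and a resummed formula at N$^3$LL$'$ accuracy, with
flavor mixing. If the jet mass $(p+k)^2$ is measured instead, we obtain the three-loop fragmenting
jet function up to a non-logarithmic term that vanishes as $z\to1$.
\end{abstract}

\maketitle

\newpage

\section{Introduction}

The momentum of the $B$ hadron in $t\to W^+BX$ can be used to measure the top
mass~\cite{Kharchilava}. When $X$ is confined to a narrow jet around the hadron, the spectrum
contains Sudakov logarithms, which can be summed in soft-collinear effective theory
(SCET)~\cite{SCET}. Liu~\cite{Liu} did this at next-to-leading logarithmic (NLL) accuracy, without
flavor mixing, and for that purpose computed at one loop the fragmenting jet function of Procura
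and Stewart~\cite{PS}. This function is now known at one loop in all channels~\cite{JPW} and at
two loops for quark jets~\cite{RW}. The hard and soft functions of the decay have reached three
loops~\cite{Fael,BLS}, and so have the inclusive jet function~\cite{Jet3} and the
transverse-momentum dependent fragmentation functions~\cite{Luo,EMVff}. To our knowledge no
fragmenting jet function has been obtained at that order. This paper supplies one.

Let $p$ and $k$ be the momenta of $B$ and $X$. We work in the top rest frame and take the
light-cone vector $n$ along $p$, with $k^+=n\cdot k$ and $k^-=\bar n\cdot k$. With $r=m_W/m_t$,
$\omega=m_t(1-r^2)$ and $\kappa=1/(1+r)^2$, the measured variables are
\begin{equation}
z=\frac{p^-}{\omega}\,,\qquad y=\frac{t}{\kappa\omega^2}\,,\qquad
t=\omega k^+=\frac{2p\cdot k}{z}\,.
\end{equation}
They are fixed by the hadron energy and the $BW$ invariant mass, since
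$2p\cdot k=2m_tE_B-m_{BW}^2+m_W^2$. Ref.~\cite{Liu} uses the jet mass $s=(p+k)^2$ and identifies
it with $2p\cdot k$, which is exact when $X$ is one gluon. In general $s=2p\cdot k+k^2$, so these
are two different observables. Our complete three-loop result is for $t$. For $s$ we obtain a
partial one. As in Ref.~\cite{Liu}, the top quark is on shell and the $b$ mass is neglected outside
the fragmentation functions.

For $y\to0$ every particle in $X$ is soft or collinear to $B$, and their contributions to $k^+$
add. The mass shell condition of the $W$ sets $p^-+k^-=\omega$ and leaves $k_\perp$ free. The
factorization argument of Refs.~\cite{PS,Liu} then gives
\begin{equation}\label{FACT}
\frac{\dd^2\Gamma}{\dd y\,\dd z}=\Gamma_0\,H(\mu)\,\kappa\omega^2\int_0^{\kappa\omega y}\dd q^+\,
\cG_b^B(\omega q^+,z,\mu)\,S_t(\kappa\omega y-q^+,\mu)\,,
\end{equation}
where $\Gamma_0=G_Fm_t^3(1-r^2)^2(1+2r^2)/(8\sqrt2\pi)$ and $S_t$ is the heavy quark shape
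function. In $d=4-2\ep$ dimensions the bare fragmenting jet function is
\begin{equation}\label{Gdef}
\cG_b^B(t,z)=\frac{z^{1-2\ep}}{2N_c}\sum_X\delta(\omega-p^--k^-)\,\delta(t-\omega k^+)\,
{\rm tr}\Big[\frac{\slashed{\bar n}}{2}\langle0|\chi_n|BX\rangle\langle BX|\bar\chi_n|0\rangle\Big],
\end{equation}
with $\chi_n=W_n^\dagger\xi_n$. A version differential in $k_\perp$ was used at one loop in
Ref.~\cite{MRW}. For the jet mass, the second delta function becomes
$\delta(s-\omega k^++\vec k_\perp^{\,2})$ and nothing else changes. In both cases
\begin{equation}\label{OPE}
\cG_b^B(t,z,\mu)=\sum_j\int_z^1\frac{\dd x}{x}\,\cT_{bj}\Big(t,\frac zx,\mu\Big)D_j^B(x,\mu)
\equiv\sum_j\cT_{bj}\otimes D_j^B\,,
\end{equation}
where $j$ runs over the gluon and all quarks and antiquarks.

We obtain $\cT_{bj}$ by crossing the three-loop beam function~\cite{EMV,Baranowski}. It has long
been known that a time-like distribution equals the real part of the continued space-like one only
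up to a further discontinuity~\cite{DLY,GMV}; see Ref.~\cite{Venkata} for a recent treatment. In
QCD the mismatch first appears at three loops~\cite{MMV}. For transverse-momentum distributions,
Refs.~\cite{CYZZ,Luo,EMVff} avoided it by splitting the bare calculation into pieces and treating
the phases of each piece separately. We use their continuation of amplitudes. The new steps are to
compute the mismatch in closed form from the one-loop splitting amplitude, and to carry the
relation through renormalization. The only three-loop inputs for $\cT_{bj}$ are then the published
four-dimensional beam function coefficients and time-like splitting functions.

Section~\ref{M} contains the matching. Its main result is Eqs.~(\ref{main})--(\ref{Qn}), and
Eq.~(\ref{mass}) is the result for the jet mass. Section~\ref{R} gives the resummed rate. The
expansions in $\ep$ are carried out in the Appendix.

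\section{Matching}\label{M}

We expand in $a=\alpha_s(\mu)/4\pi$, denote the coefficient of $a^n$ by a superscript $(n)$, and
write $\CAF=C_A-C_F$. The weak current matches onto
\begin{equation}
\bar\chi_n\Big[C_0\gamma^\mu P_L+C_1\frac{n^\mu}{n\cdot v}P_R+C_2v^\mu P_R\Big]Y^\dagger h_v\,.
\end{equation}
A transverse $W$ couples only to $C_0$. The longitudinal polarization has
$n\cdot\varepsilon=1/r$ and $v\cdot\varepsilon=(1-r^2)/2r$. Hence
\begin{equation}\label{hard}
H=\frac{2r^2C_0^2+\big[C_0+C_1+\tfrac12(1-r^2)C_2\big]^2}{1+2r^2}\,.
\end{equation}
The $C_i$ are the vector current coefficients at $q^2=m_W^2$, known to three loops~\cite{Fael}.

To find $\cT$ we replace the hadron in Eq.~(\ref{Gdef}) by a parton $j$. This defines $\cG_{bj}$,
and $\cG_{gj}$ is defined in the same way with the collinear gluon field. The corresponding beam
function~\cite{STW} is
\begin{equation}\label{Bdef}
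\cB_{bj}(t,x)=\sum_X\delta(\omega-p^-+k^-)\,\delta(t-\omega k^+)\,
\langle j|\bar\chi_n|X\rangle\frac{\slashed{\bar n}}{2}\langle X|\chi_n|j\rangle\,,\qquad
x=\frac{\omega}{p^-}\,,
\end{equation}
averaged over the states of $j$. We take the Laplace transform $\int\dd t\,e^{-\nu t}$ of all
these functions, keep the same symbols, and use $L=\log(\nu\mu^2e^{\gamma_E})$ as the argument.
The bare functions factorize as
\begin{equation}\label{bare}
\cG_{ij}=Z_i\sum_{j'}\cT_{ij'}\otimes\Gamma^T_{j'j}\,,\qquad
\cB_{ij}=Z_i\sum_{j'}\cI_{ij'}\otimes\Gamma^S_{j'j}\,.
\end{equation}
Here $\Gamma^T$ and $\Gamma^S$ are the partonic $\overline{\rm MS}$ fragmentation functions and
parton distributions. The factor $Z_i$ is that of the inclusive jet function in both cases. For
$\cB$ this is shown in Ref.~\cite{STW}. For $\cG$ it holds because $\cG$ multiplies the same hard
and soft functions as the jet function does. The logarithm of $Z_i$ is linear in $L$, with
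$\partial_L\log Z_b=4aC_F/\ep+{\cal O}(a^2)$ and $C_F\to C_A$ for the gluon. Each of $Z_i$,
$\Gamma^T$ and $\Gamma^S$ is unity plus poles in $\ep$, while $\cT$ and $\cI$ are regular at
$\ep=0$. The $\cI_{ij}(L,x)$ at $\ep=0$ are given through three loops in Ref.~\cite{EMV}, where
they are called $\tilde{\cal I}_{ij}$ and $L$ is called $L_y$.

Let $\sigma_j=-2N_c$ for quarks and antiquarks and $\sigma_g=2(N_c^2-1)$. We define the
continuation of a flavor matrix $M$ by
\begin{equation}\label{Cdef}
(\cC M)_{ij}(L,z)=-\frac{\sigma_j}{\sigma_i}\,z\,M_{ij}\Big(L+i\pi,\;x=\frac1z-i0\Big)\,,
\end{equation}
where $x$ moves through the lower half plane. On distributions, $\cC$ is defined by expanding in
$\alpha$ the rule that Eq.~(\ref{Cdef}) gives for a power,
\begin{equation}\label{Cdist}
(1-x)^{\alpha-1}\;\to\;e^{i\pi\alpha}z^{2-\alpha}(1-z)^{\alpha-1}\,.
\end{equation}
For example $\delta(1-x)\to\delta(1-z)$ and $1/(1-x)_+\to z^2/(1-z)_++i\pi\delta(1-z)$. In the
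variable $\log x$ a convolution is an integral along a straight segment that starts at the origin.
Moving the end of this segment with $x$ shows that
\begin{equation}\label{hom}
\cC(M\otimes M')=\cC M\otimes\cC M'\,.
\end{equation}
Since $\cC$ does not involve $\ep$, it maps poles to poles and regular terms to regular terms.

We first relate the bare functions. Hold the momenta in $X$ fixed and regard the amplitude in
Eq.~(\ref{Gdef}), $A=A_0+A_1+A_2+\dots$ in the number of loops, as a function of $p^-$. This
variable enters the loop integrals through
\begin{equation}\label{inv}
(p+K)^2=p^-K^++K^2\qquad\text{and}\qquad p^-+K^-\,,
\end{equation}
where $K$ is a sum of momenta in $X$. With an outgoing Wilson line both carry $+i0$, so $A$ is
analytic for $\im p^->0$. Its boundary value is the fragmentation amplitude for $p^->0$ and, after
charge conjugation, the beam amplitude for $p^-<-k^-$~\cite{CYZZ}. By time reversal, the
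unpolarized beam function does not depend on the direction of the Wilson line.

The phase space of $X$ depends only on $k^\pm$. In the beam region $x=1+k^-/p^-$ and
$t=-(p^-+k^-)k^+$. Taking $p^-$ to positive values through the upper half plane therefore sends
$x\to1/z-i0$ and $t^{-\ep}\to e^{i\pi\ep}t^{-\ep}$, as in Eq.~(\ref{Cdef}). The prefactor of
Eq.~(\ref{Cdef}) accounts for the normalization of Eq.~(\ref{Gdef}), the number of states of $j$
and the sign of a crossed fermion, all at $d=4$. We absorb the remaining $\ep$ dependence in
\begin{equation}\label{hat}
\hat\cG_{ij}=z^{2\ep}\,\frac{e_i}{e_j}\,\cG_{ij}\,,\qquad e_g=1-\ep\,,\qquad
e_j=1\ \text{for}\ j\ne g\,.
\end{equation}
Products of tree amplitudes are rational in $p^-$ and obey $\hat\cG=\cC\cB$. With loops this
fails, because the conjugate amplitude is analytic in the opposite half plane. We now compute
$\hat\cG-\re\cC\cB$. Below, a product of two amplitudes includes the spin and color sums, the
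phase space integral and the normalization of $\hat\cG$.

For $p^-<-k^-$ both quantities in Eq.~(\ref{inv}) are negative, because $K^2\le K^+K^-$. No
channel that contains $p$ is open, and the cutting rules give
\begin{equation}\label{unit}
A-A^*=U A^*\,.
\end{equation}
Here $A^*$ has the opposite $i0$ prescription, and $U$ describes the rescattering of the final
partons on each other and on the Wilson line. The operator $U$ does not depend on $p$. It conserves
$k^-$, since a cut Wilson line carries no minus momentum.

Call a function of $p^-$ \emph{unbranched} if it is analytic in the whole plane outside the
segment $[-k^-,0]$. An unbranched function that is real for $p^-<-k^-$ has real Laurent
coefficients at large $|p^-|$, so it is also real for $p^->0$. By Eq.~(\ref{inv}) all poles of a
tree amplitude lie on the segment, for every final state with the given $k^-$. Tree amplitudes are
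therefore unbranched, and so is the result of acting on them with $U$.

The interference $\Phi_n=A_nA_0$ contributes $2\re\Phi_n$ to both functions. In the beam region we
write this as $2\Phi_n-2i\,\im\Phi_n$. The first term continues to its physical time-like value.
The contribution of $\Phi_n$ to $\hat\cG-\re\cC\cB$ is thus
\begin{equation}\label{mis}
-2\,\im\cC\big[\im\Phi_n\big]\,.
\end{equation}
For $n=1$, Eq.~(\ref{unit}) shows that $\im\Phi_1$ is unbranched, so Eq.~(\ref{mis}) vanishes for
any number of partons in $X$. It follows that $\hat\cG_{ij}=\re\cC\cB_{ij}$ through order $a^2$,
for quark and gluon jets. At order $a^3$ the only terms left are $|A_1|^2$ and $2\re\Phi_2$, with a
single parton in $X$. For a $b$ jet these occur only for $j=b$ and $j=g$.

The one-loop amplitude for a single emission is known to all orders in $\ep$. As shown in the
Appendix, it has the form
\begin{equation}\label{A1}
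A_1=\begin{cases}e^{i\pi\ep}(A_s+A_h)\,,&p^->0\,,\\[2pt]
e^{i\pi\ep}A_s+A_h\,,&p^-<-k^-\,,\end{cases}
\end{equation}
with $A_s$ and $A_h$ real. The part $A_h$ is $|2p\cdot k|^{-\ep}$ times an unbranched function, so
continuation multiplies it by $e^{i\pi\ep}$. The part $A_s$ is unbranched:
\begin{equation}\label{As}
A_s=a\,c_j\frac{c_\Gamma}{\ep^2}\,\frac{\pi\ep}{\sin\pi\ep}
\Big(\frac{\mu^2}{\vec k_\perp^{\,2}}\Big)^{\ep}A_0\,,\qquad
c_\Gamma=e^{\ep\gamma_E}\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)}\,,
\end{equation}
where $c_b=-C_A$ and $c_g=C_A-2C_F$. The contribution of $|A_1|^2$ to $\hat\cG-\re\cC\cB$ is then
\begin{equation}\label{VV}
(A_s+A_h)^2-\big[A_s^2+2\cos^2(\pi\ep)A_sA_h+\cos(2\pi\ep)A_h^2\big]
=2\sin^2(\pi\ep)\big[A_h^2+A_sA_h\big]\,.
\end{equation}

For $\Phi_2$ we do not need the two-loop amplitude. On the right side of Eq.~(\ref{unit}), every
two-loop term is unbranched except the lowest-order rescattering of $A_h$. This rescattering is the
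exchange of one gluon between the emitted parton and the Wilson line, familiar from the phases of
space-like splitting amplitudes~\cite{CdFR}. It preserves the minus momentum and the light-cone
helicity of the parton, and its color factor is $c_j/2$:
\begin{equation}\label{U}
(Uf)(\vec k_\perp)=-\frac i2\,g_0^2c_j\int\frac{\dd^{2-2\ep}q_\perp}{(2\pi)^{2-2\ep}}\,
\frac{f(\vec k_\perp-\vec q_\perp)}{\vec q_\perp^{\,2}}\,,
\end{equation}
with $g_0$ the bare coupling. By chirality and rotational invariance, the spin structures of the
amplitude are $\varepsilon_\perp\cdot k_\perp$ and $\slashed\varepsilon_\perp\slashed k_\perp$,
both linear in $k_\perp$. Also $2p\cdot k=\vec k_\perp^{\,2}p^-/k^-$. At fixed $p^-$ and $k^-$ we
therefore have $A_0\propto k_\perp^i/\vec k_\perp^{\,2}$ and
$A_h\propto k_\perp^i/(\vec k_\perp^{\,2})^{1+\ep}$. The only integral needed is
\begin{equation}\label{bub}
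\int\frac{\dd^{2-2\ep}q_\perp}{\pi^{1-\ep}}\,
\frac{(k_\perp-q_\perp)^i}{\vec q_\perp^{\,2}\,[(\vec k_\perp-\vec q_\perp)^2]^\alpha}
=\frac{\Gamma(-\ep)\Gamma(\alpha+\ep)\Gamma(2-\ep-\alpha)}{\Gamma(\alpha)\Gamma(2-2\ep-\alpha)}\,
\frac{k_\perp^i}{(\vec k_\perp^{\,2})^{\alpha+\ep}}\,.
\end{equation}
For $\alpha=1$ it gives $UA_0=2i\sin(\pi\ep)A_s$. This agrees with Eqs.~(\ref{unit})
and~(\ref{A1}) in both channels and to all orders in $\ep$, which checks Eq.~(\ref{U}). The ratio
of the coefficients at $\alpha=1+\ep$ and $\alpha=1$ is
\begin{equation}\label{rho}
\rho=\frac{\Gamma(1+2\ep)\Gamma^2(1-2\ep)}{\Gamma^2(1+\ep)\Gamma(1-\ep)\Gamma(1-3\ep)}
=1-6\zeta_3\ep^3+{\cal O}(\ep^4)\,.
\end{equation}
Hence $\im\Phi_2$ is $\rho\sin(\pi\ep)A_sA_h$ plus a real unbranched function, and
Eq.~(\ref{mis}) equals $-2\rho\sin^2(\pi\ep)A_sA_h$. Adding Eq.~(\ref{VV}), we obtain
\begin{equation}\label{Delta}
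\hat\cG_{bj}=\re\cC\cB_{bj}+a^3\Delta_j+{\cal O}(a^4)\,,\qquad
a^3\Delta_j=2\sin^2(\pi\ep)\big[A_h^2+(1-\rho)A_sA_h\big]\,.
\end{equation}

This was derived for $z<1$, but it holds as a relation between distributions. Purely virtual
graphs are scaleless. All others are sums of terms $(1-z)^{-1-m\ep}$, with $m\ge1$, times
functions analytic at $z=1$~\cite{EMVff}. Their endpoint terms are fixed by their values at $z<1$,
in the way prescribed by Eq.~(\ref{Cdist}).

Next we renormalize Eq.~(\ref{Delta}). The rescaling in Eq.~(\ref{hat}) respects convolutions, but
the rescaled matrix $\Gamma'_{ij}=z^{2\ep}(e_i/e_j)\Gamma^T_{ij}$ is no longer unity plus poles.
This is the scheme effect identified at two loops in Refs.~\cite{CFP,SV}. In the Appendix we
construct a matrix $V$, regular at $\ep=0$, such that $\hat\Gamma=V\otimes\Gamma'$ is unity plus
poles. Define $\hat K_{ij}=Z_i\hat\Gamma_{ij}$ and $K_{ij}=Z_i\Gamma^S_{ij}$. From
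Eqs.~(\ref{bare}) and~(\ref{hom}),
\begin{equation}\label{two}
\hat\cG_{ij}=\sum_{j'}\frac{Z_i}{Z_{j'}}\,\hat\cT_{ij'}\otimes\hat K_{j'j}\,,\qquad
\cC\cB_{ij}=\sum_{j'}\frac{Z_i}{Z_{j'}}\,e^{i\theta_{ij'}}\,\cC\cI_{ij'}\otimes\cC K_{j'j}\,,
\end{equation}
where $\hat\cT$ is regular and $\cT=\hat\cT\otimes V$ at $\ep=0$. The phase
$\theta_{ij'}=\pi\partial_L\log(Z_i/Z_{j'})$ vanishes unless exactly one index is a gluon, and
\begin{equation}
\theta_{bg}=a\theta+{\cal O}(a^2)\,,\qquad\theta=-\frac{4\pi\CAF}{\ep}\,.
\end{equation}

We compare the two expressions in Eq.~(\ref{two}) order by order, separating regular terms from
poles. At order $a$, $\cC\cB$ is real, so the imaginary parts of $\cC\cI$ and $\cC K$ start at
$a^2$. The phase always multiplies an off-diagonal element of $\cC\cI$, which is of order $a$.
Therefore $\hat\cT=\re\cC\cI$ and $\hat K=\re\cC K$ through order $a^2$, for all flavors and to
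all orders in $\ep$. At order $a^3$, Eq.~(\ref{Delta}) then gives
\begin{equation}\label{third}
\big(\hat\cT-\re\cC\cI\big)^{(3)}_{bj}+\big(\hat K-\re\cC K\big)^{(3)}_{bj}
=\Delta_j-\delta_{jg}\Big[\theta\,\im\cC\cI^{(2)}_{bg}+\frac{\theta^2}{2}\,\cC\cI^{(1)}_{bg}\Big]\,.
\end{equation}
Since $\theta$ has a pole, the bracket involves lower-order coefficients beyond $\ep^0$. These are
also fixed by the single-emission amplitudes. For $j=g$ let
\begin{equation}\label{R12}
aR_1\equiv a\,\cC\cB^{(1)}_{bg}=A_0^2\,,\qquad
a^2R_2\equiv a^2\,\im\cC\cB^{(2)}_{bg}=2\sin(\pi\ep)A_0A_h\,.
\end{equation}
By Eq.~(\ref{two}), $\cC\cI^{(1)}_{bg}=R_1$ and $\im\cC\cI^{(2)}_{bg}=R_2-\theta R_1$, up to pure
poles. A pure pole remains one when it is multiplied by $\theta$. The finite part of
Eq.~(\ref{third}) is therefore the $\ep^0$ coefficient of
\begin{equation}\label{Dj}
{\cal D}_j=\Delta_j-\delta_{jg}\Big[\theta R_2-\frac{\theta^2}{2}R_1\Big]\,.
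\end{equation}
We call this coefficient $d_j(z)$ at $L=0$ and evaluate it in the Appendix.

The $\overline{\rm MS}$ matching coefficients are thus
\begin{equation}\label{main}
\boxed{\;\cT_{bj}(0,z)=\sum_{j'}\Big[\re(\cC\cI)_{bj'}(0,z)+a^3d_{j'}(z)\Big]\otimes V_{j'j}(z)
+{\cal O}(a^4)\;}
\end{equation}
with $V$ given in Eq.~(\ref{V}). The terms with $L\ne0$ follow from Eq.~(\ref{logs}) below. To
write the $d_j$ we use $\ell=\log z$, $\lb=\log(1-z)$, $w=(1-z)/z$, $\Li_n=\Li_n(-w)$ and
\begin{equation}
f_b=\frac{1+z^2}{1-z}\,,\qquad f_g=\frac{1+(1-z)^2}{z}\,.
\end{equation}
The only nonzero remainders are
\begin{align}
d_b&=32\zeta_2C_F^2\,\ell\,\Big\{C_F\,\ell\,\big[f_b(2\ell+\lb)+1-z\big]
+\CAF\big(2f_b\Li_2-1\big)\Big\}\,,\label{db}\\
d_g&=-8\zeta_2C_F\Big\{f_g\bar Q_3+2w\big(\bar Q_0+\bar Q_1+\bar Q_2\big)
+2\CAF\big[\CAF(3-z-\lb)+(C_A+C_F)\ell\big]\Big\}\,,\label{dg}
\end{align}
where $\bar Q_n=\sum_{m=0}^n(-\lb)^mQ_{n-m}/m!$ and
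\begin{align}\label{Qn}
Q_0&=4\CAF^2\,,\qquad Q_1=4C_A\CAF\,\ell\,,\qquad
Q_2=2(C_A^2+C_F^2)\ell^2+4\CAF^2(\Li_2+\zeta_2)\,,\nn\\
Q_3&=-\frac23\big(5C_A^2+5C_AC_F+2C_F^2\big)\ell^3\nn\\
&\quad+4\CAF\big[(C_A+C_F)\,\ell\,\Li_2+C_F\Li_3-2C_A\zeta_2\ell+(C_A+2C_F)\zeta_3\big]\,.
\end{align}

We have made four analytic checks.

(i) At one loop, Eqs.~(\ref{main}) and~(\ref{logs}) give
\begin{equation}
\cT^{(1)}_{bb}=2C_F\Big\{L^2\delta(1-z)-L\frac{1+z^2}{(1-z)_+}
+(1+z^2)\Big(\frac{\lb}{1-z}\Big)_++2f_b\,\ell+1-z\Big\}\,.
\end{equation}
For one emission $s=zt$. This change of variable turns $2f_b\ell$ into $f_b\ell$ and reproduces the
coefficient of Ref.~\cite{Liu}.

(ii) At order $a^2$, the poles of the imaginary part of Eq.~(\ref{two}) require
$R_2-\theta R_1-\theta C_Ff_g/\ep=-\im(\cC P^S_1)_{bg}/2\ep+{\cal O}(\ep^0)$, where $P_1^S$ is the
two-loop space-like kernel. Our $R_1$ and $R_2$ give
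\begin{equation}
\im(\cC P_1^S)_{bg}=8\pi C_F\big[\CAF(2w-f_g\lb)+C_Af_g\ell\big]\,,
\end{equation}
which agrees with the $\log(1-x)$ terms of the known kernel~\cite{FP}.

(iii) The poles of ${\cal D}_g$ are independent of $L$, although those of its three terms are not.
Its triple pole is $-16\pi^2C_F\CAF^2f_g/3\ep^3$. The same value follows for
$\hat K-\re\cC K$ from exponentiating the one-loop kernels.

(iv) The quark channel has only the pole $-32\zeta_2C_F^3f_b\ell^2/\ep$. It says that the real part
of the continued three-loop kernel must be corrected by $96\zeta_2C_F^3f_b\ell^2$. A
$\zeta_2C_F^3$ mismatch was indeed found in Ref.~\cite{MMV}. In the reciprocity
relation~\cite{DMS,BK}, continuation shifts the Mellin argument of the one-loop kernel
$2C_Ff_b$ by $4\pi iaC_F$. At second order in this shift it produces the spurious term
$-\tfrac12(4\pi C_F)^2\,2C_Ff_b\ell^2$, which our correction cancels exactly.

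Finally we turn to the coefficient $\cT^{\rm m}_{bj}$ for the jet mass
$s=t-\vec k_\perp^{\,2}$. Take moments $\int\dd z\,z^{N-1}$ with $N$ large; this limit was studied
at lower orders in Ref.~\cite{PW}. Since $\vec k_\perp^{\,2}\le k^+k^-=(1-z)t$, the expansion
$e^{-\nu s}=e^{-\nu t}(1+\nu\vec k_\perp^{\,2}+\dots)$ is an expansion in $1/N$. Its first term
gives $\cT$. In the second term we need the integrand only at leading power in $1-z$. There it
vanishes for $j\ne b$, and for $j=b$ it describes radiation from two light-like Wilson lines.

Weighted with $\exp(-Nk^-/\omega-\nu\omega k^++i\vec x_\perp\cdot\vec k_\perp)$, this radiation
gives the fully differential soft function $S_{\rm FD}$, computed to three loops by Li and
Zhu~\cite{LZ}. Their incoming Wilson lines are related to our outgoing ones by time reversal. The
function $S_{\rm FD}$ is a Taylor series in $u=-\vec x_\perp^{\,2}/4N\nu$. Its renormalization does
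not depend on $u$, and at $u=0$ it is the large $N$ limit of $\cT_{bb}$. Inserting
$\nu\vec k_\perp^{\,2}$ amounts to applying $-\nu\nabla_\perp^2=N^{-1}\partial_u$ at $u=0$. Hence,
up to powers of $\log N$ in the error term,
\begin{equation}\label{mass}
\cT^{\rm m}_{bj}(L,N)=\Big(1+\frac{c_{\rm m}}{N}\Big)\cT_{bj}(L,N)+{\cal O}(N^{-2})\,,\qquad
c_{\rm m}=\partial_u\log S_{\rm FD}\big|_{u=0}\,.
\end{equation}
In Eqs.~(7), (8) and~(8S) of Ref.~\cite{LZ}, the only harmonic polylogarithms with a term linear in
$u$ are $H_n=u+\dots$ and $H_{1,1}/u=u/2+\dots$. Collecting their coefficients gives
\begin{align}\label{cm}
\frac{c_{\rm m}}{C_F}&=4a+a^2\Big[\Big(\frac{328}{9}-8\zeta_2\Big)C_A-\frac{64}{9}n_f\Big]
+a^3\Big[\Big(\frac{43330}{81}-\frac{1192}{9}\zeta_2-176\zeta_3+120\zeta_4\Big)C_A^2\nn\\
&\quad+\Big(\frac{208}{9}\zeta_2-\frac{14600}{81}\Big)C_An_f
+\Big(32\zeta_3-\frac{134}{3}\Big)C_Fn_f+\frac{1168}{81}n_f^2\Big]\,,
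\end{align}
where $a$ is evaluated at $\mu^2=e^{-2\gamma_E}/N\nu$. The first term agrees with the one-loop
difference $-2C_Ff_b\ell$ in check (i). Equations~(\ref{main}) and~(\ref{mass}) determine every
term of the three-loop $\cT^{\rm m}_{bj}$ that does not vanish as $z\to1$: the delta function, the
plus distributions, the powers of $\log(1-z)$ and the constant.

\section{Running}\label{R}

We solve the renormalization group equations in Laplace space, following Becher and
Neubert~\cite{BN}. Let $S_t(L_s)=\int\dd q^+e^{-\nu\omega q^+}S_t(q^+)$, with
$L_s=L-\log(\mu/\omega)$. The three factors in Eq.~(\ref{FACT}) obey
\begin{align}\label{RGE}
\frac{\dd\log H}{\dd\log\mu}&=-2\Gamma_{\rm c}\log\frac\mu\omega+\gamma_H\,,\nn\\
\frac{\dd\log\cG_b^B}{\dd\log\mu}&=2\Gamma_{\rm c}L+\gamma_J\,,\qquad
\frac{\dd\log S_t}{\dd\log\mu}=-2\Gamma_{\rm c}L_s+\gamma_S\,,
\end{align}
with $\gamma_H+\gamma_J+\gamma_S=0$. We expand each anomalous dimension as
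$\gamma=\sum_na^{n+1}\gamma_n$. Then $\Gamma_{{\rm c},0}=4C_F$, $\gamma_{J,0}=6C_F$ and
$\gamma_{S,0}=4C_F$. The non-cusp terms are known to three loops~\cite{Jet3,BLS} and the cusp to
four~\cite{cusp}. The coupling and the fragmentation functions evolve as
\begin{equation}\label{DGLAP}
\frac{\dd a}{\dd\log\mu^2}=-\sum_n\beta_na^{n+2}\,,\qquad
\frac{\dd D_i^B}{\dd\log\mu^2}=\sum_jP_{ij}\otimes D_j^B\,,
\end{equation}
where $P_{ij}$ is the time-like kernel for $i\to j$. It is known to three
loops~\cite{MMV,MV,AMV,CYZZ}.

Inserting Eq.~(\ref{OPE}) in Eq.~(\ref{RGE}) gives
\begin{equation}\label{logs}
\partial_L\cT^{(n)}=\sum_{m=0}^{n-1}\Big[\Big(\Gamma_{{\rm c},n-1-m}L+\frac{\gamma_{J,n-1-m}}{2}
+m\beta_{n-1-m}\Big)\cT^{(m)}-\cT^{(m)}\otimes P_{n-1-m}\Big]\,,
\end{equation}
with $\cT^{(0)}_{bj}=\delta_{bj}\delta(1-z)$. With the boundary values in Eq.~(\ref{main}), this
fixes $\cT_{bj}(L,z)$ through three loops. The same equation holds for $\cT^{\rm m}$, whose
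three-loop logarithms therefore follow for all $z$ from the two-loop result of Ref.~\cite{RW}.

We evolve the hard function from $\mu_H$ and the shape function from $\mu_s$ to the collinear
scale $\mu_c$. This multiplies them by $e^{E-\eta L_s}$, where $L_s$ is taken at $\mu_s$ and
\begin{align}
E&=\int_{\mu_H}^{\mu_c}\frac{\dd\mu}{\mu}\Big[\gamma_H-2\Gamma_{\rm c}\log\frac\mu\omega\Big]
+\int_{\mu_s}^{\mu_c}\frac{\dd\mu}{\mu}\Big[\gamma_S-2\Gamma_{\rm c}\log\frac{\mu}{\mu_s}\Big]\,,\nn\\
\eta&=2\int_{\mu_s}^{\mu_c}\frac{\dd\mu}{\mu}\,\Gamma_{\rm c}\,.
\end{align}
The remaining dependence on $\nu$ is polynomial in $L_s$, so it can be generated by
$L_s\to-\partial_\eta$. The inverse Laplace transform of $\nu^{-\eta}$ is
$t^{\eta-1}/\Gamma(\eta)$. The resummed rate is therefore
\begin{align}\label{final}
\frac{\dd^2\Gamma}{\dd y\,\dd z}&=\Gamma_0\,H(\mu_H)\,e^E\,
\sum_j\int_z^1\frac{\dd x}{x}\,D_j^B(x,\mu_c)\,
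\cT_{bj}\Big(\log\frac{\mu_c^2}{\omega\mu_s}-\partial_\eta,\frac zx,\mu_c\Big)\nn\\
&\quad\times S_t(-\partial_\eta,\mu_s)\,
\frac1y\Big(\frac{\kappa\omega y}{\mu_s}\Big)^\eta\frac{e^{-\gamma_E\eta}}{\Gamma(\eta)}\,.
\end{align}
No large logarithms of $y$ remain in the fixed-order factors for $\mu_H=\omega$,
$\mu_c=\omega\sqrt{\kappa y}$ and $\mu_s=\kappa\omega y$. The formula applies at intermediate $z$,
as long as $\mu_s$ is large compared with $m_b$ and the top width.

With $H$ from Eq.~(\ref{hard}), $S_t$ from Ref.~\cite{BLS} and $\cT$ from Eq.~(\ref{main}), every
fixed-order factor in Eq.~(\ref{final}) is known to three loops. Together with four-loop running
of the coupling, this is N$^3$LL$'$ accuracy. Setting the three scales equal and taking $\eta\to0$
as a distribution gives all singular terms at order $\alpha_s^3$, including the coefficient of
$\delta(y)$. For the jet mass one sets $y=s/\kappa\omega^2$ and replaces $\cT$ by $\cT^{\rm m}$.

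\section{Summary}

We have determined the quark fragmenting jet function for the variable $2p\cdot k/z$ to three
loops, for every fragmenting parton and all $z$. The real part of the continued beam function,
after a change of scheme, gives the complete answer through two loops. At three loops it misses the
two functions in Eqs.~(\ref{db}) and~(\ref{dg}), which follow from the one-loop splitting amplitude
and one rescattering integral. The result completes the N$^3$LL$'$ description of this distribution
in top decay. It also provides the unresolved contribution for a slicing calculation of the $B$
energy spectrum at order $\alpha_s^3$. The coefficients do not depend on the hard process and apply
to any quark jet with an identified hadron.

Equation~(\ref{main}) is expressed through the published beam function coefficients and splitting
functions. We have not reduced it to a basis of iterated integrals or evaluated it numerically. Our
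checks test the lower orders and the poles of the three-loop relation; no independent three-loop
calculation of the finite terms is available for comparison. For the jet mass, the three-loop
coefficient of $\delta(s)$ remains undetermined in the terms that vanish as $z\to1$.

\section*{APPENDIX}

Here we evaluate ${\cal D}_j$ and construct $V$.

Let $F_b=f_b-\ep(1-z)$ and $F_g=f_g-\ep z$. For a single emission, $2p\cdot k=zt$ and
$\vec k_\perp^{\,2}=2w\,p\cdot k$. In the normalization of Eq.~(\ref{hat}), the tree-level term is
\begin{equation}
A_0^2=2aC_F\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}\,\frac{\mu^{2\ep}}{t^{1+\ep}}\,
(1-z)^{-\ep}\,\frac{F_j}{e_j}\,.
\end{equation}
We take the one-loop splitting function from Eq.~(33) of Ref.~\cite{RW}, which gives
$2\re A_1A_0$. With the overall phase restored, it reads for $j=b$
\begin{align}\label{split}
\frac{A_1A_0}{A_0^2}=a\frac{c_\Gamma}{\ep^2}\Big(\frac{\mu^2}{-2p\cdot k-i0}\Big)^\ep
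\Big\{&(2C_F-C_A)\big[1-\varphi(-w)\big]-C_A\,\varphi(-1/w)\nn\\
&+\CAF\frac{\ep^2[1-\ep(1-z)]}{(1-2\ep)F_b}\Big\}\,,
\end{align}
where $\varphi(u)={}_2F_1(1,-\ep;1-\ep;u)$. For $j=g$ one replaces $z$ by $1-z$ in the braces. With
$\Lambda(\ep)=\sum_{n\ge1}\ep^n\Li_n(-w)$ we have
\begin{equation}
\varphi(-w)=1-\Lambda(\ep)\,,\qquad
\varphi(-1/w)=\frac{\pi\ep}{\sin\pi\ep}\,w^{-\ep}+\Lambda(-\ep)\,.
\end{equation}
Since $w=k^-/p^-$, the function $\Lambda$ is unbranched. In the term with $w^{-\ep}$ the
non-integer power of $p^-$ cancels, so its phase $e^{i\pi\ep}$ is the same in both regions. This
term is $A_s$. The others lose their phase for $p^-<-k^-$, which proves Eq.~(\ref{A1}). They give
$A_hA_0=a(c_\Gamma/\ep^2)(\mu^2/zt)^\ep h_jA_0^2$, with
\begin{align}\label{hj}
h_b&=(2C_F-C_A)\Lambda(\ep)-C_A\Lambda(-\ep)+\CAF\frac{\ep^2[1-\ep(1-z)]}{(1-2\ep)F_b}\,,\nn\\
h_g&=-2\CAF+C_A\Lambda(\ep)-(2C_F-C_A)\Lambda(-\ep)+\CAF\frac{\ep^2(1-\ep z)}{(1-2\ep)F_g}\,.
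\end{align}

The amplitude $A_h$ also has a spin component orthogonal to $A_0$. It is finite and has no soft
singularity. In $\Delta_j$ its square is multiplied by $\sin^2\pi\ep$ and by one pole from the $t$
integral, so it contributes only at order $\ep$. No further poles arise at $z=1$, because $h_b$
vanishes there and $F_g$ is regular.

The Laplace transform of $\mu^{2n\ep}t^{-1-n\ep}$ is $\Gamma(-n\ep)e^{n\ep(L-\gamma_E)}$. We also
use $c_\Gamma\sin\pi\ep=\pi\ep\,e^{\ep\gamma_E}\Gamma(1-\ep)/\Gamma(1-2\ep)$. With
$\bar h_j=e^{\ep(L-\ell)}h_j$ and $\Omega_j=C_Fe^{\ep(L-\lb)}F_j/e_j$, Eqs.~(\ref{R12})
and~(\ref{Delta}) become
\begin{align}\label{RRD}
R_1&=-\frac{2}{\ep}\,\Omega_g\,,\qquad R_2=-\frac{2\pi}{\ep^2}\,\Omega_g\bar h_g\,,\nn\\
\Delta_j&=-\frac{8\zeta_2}{\ep^3}\,\Omega_j\big[{\cal N}\bar h_j^2+6\zeta_3\ep^3c_jh_j\big]
+{\cal O}(\ep)\,,
\end{align}
where
\begin{equation}
{\cal N}=\frac{\Gamma(1-\ep)\Gamma(1-3\ep)}{\Gamma^2(1-2\ep)}
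=1+\zeta_2\ep^2+4\zeta_3\ep^3+{\cal O}(\ep^4)\,.
\end{equation}

For the quark, $\Li_1(-w)=\ell$ gives
\begin{equation}
F_bh_b^2=4C_F^2\ell^2\ep^2\big[f_b-\ep(1-z)\big]+4C_F\CAF\,\ell\,\ep^3\big(1-2f_b\Li_2\big)
+{\cal O}(\ep^4)\,.
\end{equation}
At $L=0$ this is multiplied by $-8\zeta_2C_Fe^{-\ep(2\ell+\lb)}/\ep^3$, and the finite part is
Eq.~(\ref{db}).

For the gluon, Eqs.~(\ref{Dj}) and~(\ref{RRD}) combine to
\begin{equation}\label{Dg}
{\cal D}_g=-\frac{8\zeta_2}{\ep^3}\,\Omega_g
\big[{\cal N}\bar h_g^2+6\CAF\bar h_g+12\CAF^2+6\zeta_3\ep^3c_gh_g\big]+{\cal O}(\ep)\,.
\end{equation}
At $L=0$, and without the last term of $h_g$ in Eq.~(\ref{hj}),
\begin{align}
\bar h_g&=-2\CAF+2C_A\ell\,\ep+\big[2\CAF\Li_2-(C_A+C_F)\ell^2\big]\ep^2\nn\\
&\quad+\Big[\frac{C_A+2C_F}{3}\,\ell^3-2\CAF\,\ell\,\Li_2+2C_F\Li_3\Big]\ep^3+{\cal O}(\ep^4)\,.
\end{align}
The omitted term is of order $\ep^2$ and is needed only linearly. Through order $\ep^3$, the
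bracket in Eq.~(\ref{Dg}) is then
\begin{equation}
\sum_{n=0}^3Q_n\ep^n+2\CAF\,\ep^2\,\frac{e_g}{F_g}
\Big\{\CAF+\ep\big[\CAF(3-z)+(C_A+C_F)\ell\big]\Big\}\,,
\end{equation}
with the $Q_n$ of Eq.~(\ref{Qn}). Using $F_g/e_g=f_g+2w\ep/(1-\ep)$, the finite part is
Eq.~(\ref{dg}).

It remains to construct $V$. From here on, products include the convolution and the flavor sum.
The matrix $\Gamma'$ obeys $\dd\Gamma'/\dd\log\mu^2=P'\Gamma'$, where
$P'_{ij}=z^{2\ep}(e_i/e_j)P_{ij}$ and the running of $a$ now includes the term $-\ep a$. The
product $V\Gamma'$ is unity plus poles if its evolution kernel $\hat P$ does not depend on $\ep$.
This requires $\dd V/\dd\log\mu^2=\hat PV-VP'$. For $V=\sum_na^nV_n(\ep)$ with $V_0=1$, it reads
\begin{equation}
n\ep V_n=\sum_{m=0}^{n-1}\big[V_mP'_{n-1-m}-\hat P_{n-1-m}V_m-m\beta_{n-1-m}V_m\big]\,.
\end{equation}
At each order we choose $\hat P_{n-1}$ so that the right side vanishes at $\ep=0$. Then $V_n$ is
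regular. Define the matrices $P_{nm}$ by
\begin{equation}
z^{2\ep}\,\frac{e_i}{e_j}\,(P_n)_{ij}=\sum_{m\ge0}\ep^m(P_{nm})_{ij}\,.
\end{equation}
The first order gives $\hat P_0=P_{00}$ and $V_1(\ep)=P_{01}+\ep P_{02}+\ep^2P_{03}+\dots$. At the
second order we will need $\hat P_1$ and the coefficient $V_2'$ of $\ep$ in $V_2(\ep)$:
\begin{align}
\hat P_1&=P_{10}+[P_{01},P_{00}]-\beta_0P_{01}\,,\nn\\
V_2'&=\tfrac12\big(P_{12}+P_{01}P_{02}+P_{02}P_{01}+[P_{03},P_{00}]-\beta_0P_{03}\big)\,.
\end{align}
The values at $\ep=0$, which enter Eq.~(\ref{main}), are
\begin{align}\label{V}
V_1&=P_{01}\,,\nn\\
V_2&=\tfrac12\big(P_{11}+P_{01}^2+[P_{02},P_{00}]-\beta_0P_{02}\big)\,,\nn\\
V_3&=\tfrac13\big(P_{21}+P_{01}P_{11}+P_{02}P_{10}-\hat P_1P_{02}+V_2P_{01}\nn\\
&\qquad\quad+[V_2',P_{00}]-\beta_1P_{02}-2\beta_0V_2'\big)\,.
\end{align}

\end{document}
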